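\documentclass[twoside]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\textit{Definition: }}{}
\newenvironment{rem}{\textit{Remark: }}{}

\DeclareMathOperator{\rank}{rank}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{A Short Proof of the Capacity Theorem for Multiplicative Finite-Field Matrix Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
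  This note concerns the channel that multiplies an input matrix over a finite field by a random transfer matrix, where transfer matrices of equal rank are equally likely. N\'obrega, Silva, and Uch\^oa-Filho showed that its capacity is the value of an explicit convex program over the distribution of the input rank. A short, self-contained proof of their theorem is given. It rests on one observation: for an input of rank $u$, the output is distributed, up to relabeling, as the first $u$ columns of the transfer matrix, and this submatrix is again uniform given its rank. The observation replaces all three enumeration lemmas of the original proof, including a formula of Brawley and Carlitz. The rank transition probabilities are then read off a reduced echelon form.
\end{abstract}

\begin{IEEEkeywords}
  Channel capacity, invariance, multiplicative matrix channel, noncoherent network coding, uniform-given-rank distribution.
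\end{IEEEkeywords}

\section{Introduction}

In a finite-field matrix channel, one channel use consists of sending a matrix over $\FF_q$ and receiving another. Such channels have been a standard model for noncoherent network coding since the work of Koetter and Kschischang~\cite{KK}. We consider the \emph{multiplicative matrix channel} (\emph{MMC})\footnote{Bold symbols stand for random objects, and the corresponding italic symbols for their values.}
\begin{equation} \label{eq:law}
  \bY = \bG \bX,
\end{equation}
in which the input $\bX \in \FF_q^{n \times \ell}$ is independent of the transfer matrix $\bG \in \FF_q^{m \times n}$. The rows of $\bX$ and $\bY$ are the packets that enter and leave a network, and $\bG$ collects the random linear operations performed inside it.

Silva \textit{et al.}~\cite{SKK} studied this channel when $\bG$ is uniform over the invertible matrices, and Jafari Siavoshani \textit{et al.}~\cite{JMFD} when it is uniform over all matrices. N\'obrega, Silva, and Uch\^oa-Filho~\cite{NSU} unified the two cases by requiring only that $\bG$ be \emph{uniform given rank} (\emph{u.g.r.}). Their main theorem~\cite[Theorem~4]{NSU} says that a u.g.r.\ input is optimal and gives its mutual information explicitly. Finding the capacity thus becomes a convex problem in $n+1$ variables instead of $q^{n\ell}$.

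The proof in~\cite{NSU} is enumerative. It obtains the transition probability by counting the solutions $G$ of $GX = Y$ that have a given rank, and for this it quotes a formula of Brawley and Carlitz~\cite{BC}. It also counts the outputs reachable from a given input and, through a bipartite graph, the inputs from which a given output is reachable~\cite[Lemmas~9--11]{NSU}.

We prove the same theorem, with all of its formulas, without any of these counts. Being u.g.r.\ means being invariant in distribution under multiplication by invertible matrices, and such invariance visibly survives both deleting columns and multiplying independent matrices. The first of these facts evaluates $H(\bY|\bX)$, and the second shows which input maximizes $H(\bY)$. One elementary count remains, and it is needed only to write the rank transition probability in closed form. We assume nothing beyond Gaussian elimination and the basic properties of entropy.

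The closest other derivation is that of Yang \textit{et al.}~\cite{YHMY}, who allow an arbitrary transfer matrix. They restrict the input by an averaging argument, compare the channel with an auxiliary one, and recover the reduction to rank distributions by placing the u.g.r.\ model in a hierarchy of classes of symmetric channels. That theory covers more channels, but it is a much longer way to the present theorem. For a different channel, with additive errors, Blackburn and Claridge~\cite{BC19} use invertible changes of basis to show that the conditional output entropy depends only on the input rank. They still use enumeration to evaluate this entropy and to show that the output is u.g.r. A symmetry argument for constant-rank input appears in their later paper~\cite{BC25}.

Several ingredients below are borrowed. The plan of fixing $H(\bY|\bX)$ and maximizing $H(\bY)$ is that of~\cite{NSU}, where the input is also put in normal form and the rank classes are identified as orbits. Cancelling a full-rank factor of the input is~\cite[Lemma~2]{YHMY}. Counting subspaces by echelon forms is classical~\cite{Knuth}, and our count is the usual proof of the $q$-Vandermonde identity. The simplification comes from applying invariance to a \emph{submatrix} of $\bG$, which gives its distribution without counting its completions.

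Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:model} describes the model. Section~\ref{sec:example} shows the idea in a small case. The theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains closing comments.

\section{Notation and Background} \label{sec:background}

We keep the notation of~\cite{NSU}. The set of $a \times b$ matrices of rank $k$ over $\FF_q$ is $\calT_k(\FF_q^{a \times b})$, and the row space of $A$ is $\langle A \rangle$. Matrices with no rows or no columns are allowed and have rank zero. We write $\eqd$ for equality in distribution. Entropies are in $q$-ary units, and terms of probability zero are left out of all sums.

By an \emph{echelon matrix} we mean a matrix in reduced row echelon form with no zero rows. Each subspace of $\FF_q^a$ is the row space of exactly one echelon matrix. The Gaussian binomial coefficient $\gauss{a}{k}$, defined as the number of $k$-dimensional subspaces of $\FF_q^a$, is therefore also the number of $k \times a$ echelon matrices. It vanishes unless $0 \leq k \leq a$. The standard expressions
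\[
  \gauss{a}{k} = \prod_{i=0}^{k-1} \frac{q^a - q^i}{q^k - q^i},
  \quad
  |\calT_k(\FF_q^{a \times b})| = \gauss{b}{k} \prod_{i=0}^{k-1} (q^a - q^i)
\]
allow the formulas below to be evaluated, but the proofs do not use them.

\section{Channel Model} \label{sec:model}

The law~\eqref{eq:law} defines a discrete memoryless channel with $p_{\bY|\bX}(Y|X) = \Pr[\bG X = Y]$ and capacity $C = \max_{p_\bX} I(\bX;\bY)$. From now on, $\bG$ is u.g.r.\ in the following sense.

\medskip

\begin{dfn}
  A random matrix $\bA \in \FF_q^{a \times b}$ is \emph{u.g.r.}\ if $\Pr[\bA = A]$ depends on $A$ only through $\rank A$.
\end{dfn}

\medskip

We need two facts about this notion. First, two matrices $A$ and $A'$ of the same size have equal rank exactly when $A' = SAT$ for some invertible $S$ and $T$. Hence
\begin{equation} \label{eq:invariance}
  \bA \text{ is u.g.r.} \iff S \bA T \eqd \bA \text{ for all invertible } S, T.
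\end{equation}

Second, let $\bk = \rank \bA$. We have $H(\bA) = H(\bk) + H(\bA|\bk)$, and entropy on a finite set is maximized by the uniform distribution alone. Hence
\begin{equation} \label{eq:entropy}
  H(\bA) \leq \sum_k p_\bk(k) \log_q \frac{|\calT_k(\FF_q^{a \times b})|}{p_\bk(k)},
\end{equation}
with equality if and only if $\bA$ is u.g.r.

\section{Motivating Example} \label{sec:example}

Let $q = n = m = 2$, and let $\bG = [\,\bg_1 \;\; \bg_2\,]$ be uniform over the nine matrices of rank one. Suppose that the same nonzero packet $x$ is sent twice, so that both rows of the input equal~$x$. The output is $(\bg_1 + \bg_2)\,x$. Adding the second column of $\bG$ to the first only permutes the nine matrices, so the output is distributed as $\bg_1 x$. This is a relabeling of $\bg_1$, and its entropy is $H(\bg_1)$ whatever $x$ and $\ell$ may be.

Row operations also permute the nine matrices, and they can carry any nonzero first column to any other. The three nonzero values of $\bg_1$ are therefore equally likely, that is, $\bg_1$ is u.g.r. We know this before computing any probability. To find $H(\bg_1)$, it remains to find the chance that $\bg_1 = 0$. This happens for just one of the three equally likely echelon forms $[1\;0]$, $[1\;1]$, $[0\;1]$ of $\bG$, so the chance is $1/3$. The general proof follows the same steps.

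\section{Main Results} \label{sec:results}

Let $\br = \rank \bG$, $\bu = \rank \bX$, and $\bv = \rank \bY$. The distribution of $\br$ is arbitrary. The assumption $\max\{n,m\} \leq \ell$ of~\cite{NSU} is not needed, provided that $u$ is understood to range over $0, \ldots, \min\{n,\ell\}$.

The first theorem, which is~\cite[Theorem~3]{NSU}, supplies the quantities that enter the capacity formula.

\medskip

\begin{thm} \label{thm:basic}
  Consider the MMC with u.g.r.\ transfer matrix.
  \begin{enumerate}
    \item Given $\br = r$ and any input matrix of rank $u$, the output has rank $v$ with probability
    \begin{equation} \label{eq:rank}
      p_{\bv|\bu,\br}(v|u,r) = \frac{\gauss{u}{v} \gauss{n-u}{r-v}}{\gauss{n}{r}} \, q^{v(n-u-r+v)}.
    \end{equation}
    In particular, $p_{\bv|\bu}(v|u) = \sum_r p_\br(r) \, p_{\bv|\bu,\br}(v|u,r)$ does not depend on the input distribution, and $p_\bv(v) = \sum_u p_\bu(u) \, p_{\bv|\bu}(v|u)$ depends on it only through $p_\bu$.

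    \item If $\rank X = u$ and $\rank Y = v$, then
    \begin{equation} \label{eq:transition}
      p_{\bY|\bX}(Y|X) = \frac{p_{\bv|\bu}(v|u)}{|\calT_v(\FF_q^{m \times u})|}
    \end{equation}
    when $\langle Y \rangle \subseteq \langle X \rangle$, and $p_{\bY|\bX}(Y|X) = 0$ otherwise.

    \item A u.g.r.\ input produces a u.g.r.\ output.
  \end{enumerate}
\end{thm}

\medskip

The second is the capacity theorem~\cite[Theorem~4]{NSU}. Let $I^*(p_\bu)$ be the largest value of $I(\bX;\bY)$ among the inputs whose rank has distribution $p_\bu$.

\medskip

\begin{thm} \label{thm:capacity}
  For every $p_\bu$, the maximum $I^*(p_\bu)$ is attained by the u.g.r.\ input with rank distribution $p_\bu$, and
  \begin{equation} \label{eq:capacity}
    I^*(p_\bu) = \sum_v p_\bv(v) \log_q \frac{|\calT_v(\FF_q^{m \times \ell})|}{p_\bv(v)} - \sum_u h_u \, p_\bu(u),
  \end{equation}
  where
  \begin{equation} \label{eq:hu}
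    h_u = \sum_v p_{\bv|\bu}(v|u) \log_q \frac{|\calT_v(\FF_q^{m \times u})|}{p_{\bv|\bu}(v|u)}.
  \end{equation}
  The function $I^*$ is concave, and $C = \max_{p_\bu} I^*(p_\bu)$.
\end{thm}

\medskip

\begin{rem}
  The proof shows that $h_u$ is the entropy of the first $u$ columns of $\bG$. It also shows that an input attains $I^*(p_\bu)$ precisely when its output is u.g.r.
\end{rem}

\section{Proofs} \label{sec:proofs}

Let $\bG_u$ be the $m \times u$ matrix formed by the first $u$ columns of $\bG$. Both theorems come from the following lemma.

\medskip

\begin{lem} \label{lem:columns}
  The matrix $\bG_u$ is u.g.r. Moreover, for every $X \in \calT_u(\FF_q^{n \times \ell})$ there is a rank-preserving bijection $f$ from $\FF_q^{m \times u}$ onto $\{ Y \in \FF_q^{m \times \ell} : \langle Y \rangle \subseteq \langle X \rangle \}$ such that
  \[
    \bG X \eqd f(\bG_u).
  \]
\end{lem}

\begin{IEEEproof}
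  For invertible $S$ and $T$, the matrix $S \bG_u T$ consists of the first $u$ columns of
  \[
    S \bG \begin{bmatrix} T & 0 \\ 0 & I_{n-u} \end{bmatrix} \eqd \bG.
  \]
  So $S \bG_u T \eqd \bG_u$, and $\bG_u$ is u.g.r.\ by~\eqref{eq:invariance}.

  Row reduction gives $X = R \left[ \begin{smallmatrix} B \\ 0 \end{smallmatrix} \right]$, where $R$ is invertible and the $u$ rows of $B$ form a basis of $\langle X \rangle$. Since $\bG R \eqd \bG$,
  \[
    \bG X = \bG R \begin{bmatrix} B \\ 0 \end{bmatrix} \eqd \bG \begin{bmatrix} B \\ 0 \end{bmatrix} = \bG_u B.
  \]
  Take $f(M) = MB$. The rows of $M$ are the coordinates of the rows of $f(M)$ in that basis, so $f$ is a rank-preserving bijection onto the stated set.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:basic}]
  1) Conditioned on $\br = r$, the matrix $\bG$ is uniform over $\calT_r(\FF_q^{m \times n})$ and thus still u.g.r. By Lemma~\ref{lem:columns}, the output rank is distributed as $\rank \bG_u$. Let $\bE$ be the $r \times n$ echelon matrix with $\langle \bE \rangle = \langle \bG \rangle$. Then $\rank \bG_u$ is the number of pivots of $\bE$ in the first $u$ columns. Also, $\bE$ is uniform over its $\gauss{n}{r}$ possible values, because $\bG T \eqd \bG$ and an invertible $T$ can carry any $r$-dimensional row space to any other.

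  The echelon matrices with exactly $v$ pivots in the first $u$ columns are the matrices
  \[
    \begin{bmatrix} E_1 & F \\ 0 & E_2 \end{bmatrix},
  \]
  where $E_1$ and $E_2$ are echelon matrices of sizes $v \times u$ and $(r-v) \times (n-u)$, and $F$ is zero above the $r-v$ pivots of $E_2$ and arbitrary in its other $n-u-r+v$ columns. There are $\gauss{u}{v} \gauss{n-u}{r-v} q^{v(n-u-r+v)}$ of them, which gives~\eqref{eq:rank}. Averaging over $\br$, which is independent of $\bX$, and then over $\bu$ gives the other two formulas.

  2) By Lemma~\ref{lem:columns}, $p_{\bv|\bu}(\cdot|u)$ is the rank distribution of the u.g.r.\ matrix $\bG_u$. If $\langle Y \rangle \subseteq \langle X \rangle$, then $f^{-1}(Y)$ has rank $v$, so $\Pr[\bG X = Y] = \Pr[\bG_u = f^{-1}(Y)]$ equals~\eqref{eq:transition}. Any other $Y$ lies outside the range of $f$.

  3) Let $\bX$ be u.g.r., and let $S$ and $T$ be invertible. The matrices $S\bG$ and $\bX T$ are independent and are distributed as $\bG$ and $\bX$. Hence $S \bY T = (S\bG)(\bX T) \eqd \bY$, and~\eqref{eq:invariance} applies.
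\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:capacity}]
  For $X$ of rank $u$, Lemma~\ref{lem:columns} and the equality case of~\eqref{eq:entropy} give $H(\bY|\bX = X) = H(\bG_u) = h_u$. Every input therefore satisfies
  \[
    I(\bX;\bY) = H(\bY) - \sum_u h_u \, p_\bu(u).
  \]
  Fixing $p_\bu$ fixes $p_\bv$. Applying~\eqref{eq:entropy} to $\bY$ now bounds $I(\bX;\bY)$ by the right-hand side of~\eqref{eq:capacity}, with equality if and only if $\bY$ is u.g.r. By part~3 of Theorem~\ref{thm:basic}, the u.g.r.\ input gives equality. This proves~\eqref{eq:capacity}, and maximizing over $p_\bu$ gives $C$.

  Finally, $p_\bv$ is linear in $p_\bu$, and~\eqref{eq:capacity} is $H(\bv)$ plus a linear function of $p_\bu$. So $I^*$ is concave.
\end{IEEEproof}

\medskip

\begin{rem}
  The Brawley--Carlitz formula, on which the proof in~\cite{NSU} depends, is here a by-product. Take $\bG$ uniform over $\calT_r(\FF_q^{m \times n})$. Since $\bG_u$ is u.g.r., a given $m \times u$ matrix of rank $v$ is the left submatrix of exactly
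  \[
    \frac{|\calT_r(\FF_q^{m \times n})|}{|\calT_v(\FF_q^{m \times u})|} \, p_{\bv|\bu,\br}(v|u,r)
  \]
  matrices in $\calT_r(\FF_q^{m \times n})$. Substituting~\eqref{eq:rank} gives the formula as stated in~\cite[Lemma~10]{NSU}.
\end{rem}

\section{Conclusions} \label{sec:conclusion}

We have derived the capacity theorem for the MMC with u.g.r.\ transfer matrix from a single lemma: an input of rank $u$ reveals $u$ columns of the transfer matrix, and those columns are again u.g.r. The optimality of u.g.r.\ input and the expression~\eqref{eq:capacity} follow from invariance alone, while one look at an echelon form makes the rank transition probability explicit.

The results of~\cite{NSU} on constant-rank input, large packet length, large field size, and subspace coding (Theorems~5--8 there) depend on the three enumeration lemmas only through the two theorems proved above. They can therefore be obtained without those lemmas as well.

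\end{document}
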